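\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\label}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf The L\"uscher term and the string spectrum\\ from Poincar\'e invariance and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Polyakov loop correlator of a confining theory in $d\geq3$ dimensions, using its open- and closed-string spectral representations but no worldsheet action. We prove that the coefficients of the $-1/{\rm length}$ terms in the two ground-state energies are positive and obey $\gamma_o\gamma_c\geq\pi^2(d-2)^2/144$. The free bosonic string attains this bound. Conversely, if the bound is attained with a bounded number of nearly degenerate ground states, then at long distances the open-string levels, their multiplicities and the Polyakov loop matrix elements are those of the free string, up to a velocity and an integer factor. Scale invariance is not assumed. It is obtained from a function that decreases with the size of the cylinder. On the torus, the same method gives the sharp bound $\pi(d-2)/6$ for the closed-string coefficient alone.
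\end{abstract}

\section{Introduction}

The best known signature of the confining string is the attractive $1/r$ term in the static potential~\cite{luscher}. It comes from the zero-point motion of $d-2$ massless transverse fields. For two Polyakov loops of length $T$ at distance $r$, these fields give the correlator~\cite{lw02,lw}
\be
\cZ_0(r,T)=e^{-\sigma rT-\mu T}\,\eta(T/2r)^{2-d},\qquad
\eta(t)\equiv e^{-\pi t/12}\prod_{n\geq1}(1-e^{-2\pi nt}). \la{Z0}
\ee
Because $\eta(1/t)=t^{1/2}\eta(t)$, this function is a sum over open strings and also a sum over closed strings. The energies are
\be
E^0_n=\sigma r+\mu+\frac{\pi}{r}\Big(n-\frac{d-2}{24}\Big),\qquad
\tilde M^0_n=\sigma T+\frac{4\pi}{T}\Big(n-\frac{d-2}{24}\Big), \la{free}
\ee
and the weights $w_n$ are generated by $\prod_{n\geq1}(1-q^n)^{2-d}=\sum_n w_nq^n$.

Space-time symmetry restricts the corrections to (\ref{Z0})~\cite{ps}. L\"uscher and Weisz used open-closed duality to constrain the worldsheet couplings~\cite{lw}. Meyer showed that rotation invariance and duality make the closed strings relativistic at each order of the expansion, and he computed their Polyakov loop matrix elements to two loops~\cite{meyer}. The constraints have since been taken to higher orders and understood in terms of a nonlinearly realized Lorentz symmetry~\cite{ak,later}. They have also been extended to string junctions~\cite{junction}, and the first free coefficients have been bounded by the S-matrix bootstrap~\cite{smatrix}.

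All these works start from a two-dimensional theory of the transverse fields, so that (\ref{Z0}) is their input. Much less is known without that input. Reflection positivity shows that the potential is concave and at most linear~\cite{concave}, and the closed-string representation has recently been used to study short distances~\cite{ah}. We know of no bound on the size of the $1/r$ term that avoids a worldsheet description.

In this paper we ask how much of (\ref{Z0}) follows from the relativistic kinematics found in~\cite{meyer}, once the positivity of both spectral sums is used. We show that the two L\"uscher coefficients cannot have a smaller product than in (\ref{free}). We also show that, under a finiteness condition, the two ground-state energies in (\ref{free}) imply the whole of (\ref{Z0}) at long distances. The string spectrum and the leading matrix elements of~\cite{meyer} thus become conclusions instead of consequences of an assumed action.

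The closest earlier result is due to Lanzetta, Moult and Wang~\cite{lmw}. For conformal line defects they bound the ratio of the right-angle cusp dimension to the Casimir energy, and show that a power of $\eta$ is the unique extremal solution. That is a modular problem in one variable. It corresponds to the scale-invariant case of our section~\ref{sec:pos}, for which we claim no novelty. Our linear functional belongs to the family introduced in~\cite{functionals}. A confining theory has a scale, however, and its correlator depends on $r$ and $T$ separately~\cite{ah}. Its rescaled spectrum is not known in advance to converge. The main new step is a monotonicity formula for this two-variable problem.

Section 2 states the assumptions and the results. Section 3 derives the monotonicity formula, and section 4 uses it to prove the bound and to determine the spectrum. Section 5 treats the torus and compact transverse dimensions.

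\section{Spectral representations of the Polyakov loop correlator}

Let $\cZ(r,T)=\langle P^*({\bf x})P({\bf y})\rangle$ with $r=|{\bf x}-{\bf y}|$, and put
\[ k=\tfrac12(d-2)>0 . \]
For functions of two lengths, $A\simeq B$ will mean that $A/B\to1$ when both lengths go to infinity, uniformly for their ratio in compact subsets of $(0,\infty)$. Convergence of measures is always vague convergence, tested on continuous functions of compact support.

\subsection{Assumptions and results}

We assume that $\cZ$ is positive and continuous at large $r,T$, and that it has the following three properties.

\begin{itemize}
\item[(A1)] \emph{Open strings.} There are levels $V(r)=E_0(r)\leq E_1(r)\leq\dots$, repeated according to multiplicity, such that
\be \cZ(r,T)\simeq\sum_{j\geq0}e^{-E_j(r)T}. \ee
\item[(A2)] \emph{Relativistic closed strings.} There is a positive measure $\rho_T$, whose support starts at $M(T)$, such that
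\be
\cZ(r,T)\simeq\int d\rho_T(m)\;2r\Big(\frac{m}{2\pi r}\Big)^{\frac{d-1}2}K_{\frac{d-3}{2}}(mr). \la{KL}
\ee
\item[(A3)] \emph{Linear confinement.} For some $\sigma>0$ and $\mu$, the numbers
\be
\gamma_o=\limsup_{r\to\infty}\,r\,[\sigma r+\mu-V(r)],\qquad
\gamma_c=\limsup_{T\to\infty}\,T\,[\sigma T-M(T)]
\ee
are finite.
\end{itemize}

The first property is the transfer matrix representation~\cite{lw02}. We ask for $\simeq$ only, which leaves room for glueball corrections, exponentially small in $T$~\cite{lw}. The second is the K\"all\'en--Lehmann representation in the $d-1$ infinite directions, in the normalization of~\cite{lw}. At transverse momentum $p$ it reads $\int d\rho_T(m)\,(m/E)\,e^{-Er}$ with $E^2=m^2+p^2$. For $\rho_T=\sum_n|v_n(0,T)|^2\delta_{\tilde M_n}$ this is the dispersion relation and the momentum dependence of the matrix elements $v_n(p,T)$ derived in~\cite{meyer}. We allow continuous spectra as well. Nothing is assumed about how the excited levels depend on $r$ or $T$.

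\paragraph{Theorem 1.} \emph{Under (A1)--(A3), both $\gamma_o$ and $\gamma_c$ are positive, and}
\be \gamma_o\,\gamma_c\;\geq\;\frac{\pi(d-2)}{24}\cdot\frac{\pi(d-2)}{6}. \la{bound} \ee

\paragraph{Theorem 2.} \emph{Suppose that equality holds in (\ref{bound}). Suppose also that, for some $\delta>0$, the number of levels with $E_j(r)\leq V(r)+\delta/r$ stays bounded as $r\to\infty$. Put $\xi=24\gamma_o/(\pi(d-2))$. Then there is an integer $N\geq1$ such that}
\be \cZ(r,T)\simeq N\,e^{-\sigma rT-\mu T}\,\eta(\xi T/2r)^{2-d}. \la{rigid} \ee
\emph{For each fixed $j$,}
\be E_j(r)=\sigma r+\mu+\frac{\pi\xi}{r}\Big(n_j-\frac{d-2}{24}\Big)+o(1/r), \la{openlev} \ee
\emph{where $n_0\leq n_1\leq\dots$ lists every integer $n\geq0$ exactly $Nw_n$ times. In the variable $x$ defined by $m=\sigma T+\frac{4\pi}{\xi T}(x-\frac{d-2}{24})$,}
\be e^{\mu T}\rho_T\;\longrightarrow\;N\Big(\frac{\pi\xi}{\sigma}\Big)^{k}\sum_{n\geq0}w_n\,\delta_n\qquad(T\to\infty). \la{closedlev} \ee

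If $V$ and $M$ have the usual L\"uscher coefficients, then $\xi=1$. If moreover $E_1-V\geq\delta/r$ for some $\delta>0$, then $N=1$, and (\ref{rigid}) is (\ref{Z0}). Equation (\ref{closedlev}) then says that the squared matrix elements at $p=0$, summed over level $n$, are asymptotic to $e^{-\mu T}w_n(\pi/\sigma)^k$. For $d=3,4$ these are the leading values computed in~\cite{meyer}.

Both theorems are optimal under their assumptions. For every $\xi>0$, the right side of (\ref{rigid}) satisfies (A1)--(A3) and saturates (\ref{bound}). Hence the constant cannot be raised, and only the product $\gamma_o\gamma_c$ can be bounded. The function $\cZ_0\log r$ also satisfies (A1)--(A3), with multiplicities $\lfloor\log r\rfloor w_n$ and with $\rho_T$ multiplied by $\log T$. Hence the finiteness condition in Theorem 2 cannot be dropped.

\subsection{Scaling variables\la{sec:scal}}

For $\kappa>0$ and $\re t>0$ define
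\be \Pi(t)=\prod_{n\geq1}(1-e^{-2\pi nt})^{2\kappa}=e^{\pi\kappa t/6}\,\eta(t)^{2\kappa}. \ee
Let $\cC_\kappa$ be the set of bounded continuous functions $H$ on $(0,\infty)^2$ that satisfy
\be
H(s,u)=\Pi(u/s)\int e^{-2\pi xu/s}\,d\nu_s(x)=\Pi(s/u)\int e^{-2\pi xs/u}\,d\tilde\nu_u(x), \la{cross}
\ee
with positive measures $\nu_s,\tilde\nu_u$ on $[0,\infty)$. A constant $N\geq0$ belongs to $\cC_\kappa$. Its measures sit on the integers, with weights $N$ times the Taylor coefficients of $1/\Pi$ in $q=e^{-2\pi t}$. In particular they have mass $N$ at $x=0$. The dilations $H^\lambda(s,u)=H(\lambda s,\lambda u)$ preserve $\cC_\kappa$.

We call a positive continuous function $F$, defined for large $s,u$, \emph{$\kappa$-admissible} if it satisfies (\ref{cross}) with $\simeq$ in place of equality, for positive measures supported in $[-o(1),\infty)$. It need not be bounded.

To bring $\cZ$ to this form, choose positive numbers $\gamma_o'\geq\gamma_o$ and $\gamma_c'\geq\gamma_c$. Define $\kappa,\xi>0$ and the lengths $s,u$ by
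\be \gamma_o'=\frac{\pi\kappa\xi}{12},\qquad\gamma_c'=\frac{\pi\kappa}{3\xi},\qquad s=\frac{2r}{\xi},\qquad u=T. \la{kxi} \ee
Parametrize the energies as
\be
E_j=\sigma r+\mu+\frac{\pi\xi}{r}\Big(x_j-\frac{\kappa}{12}\Big),\qquad
m=\sigma T+\frac{4\pi}{\xi T}\Big(x-\frac{\kappa}{12}\Big).
\ee
By (A3), $x_j\geq-o(1)$, and $x\geq-o(1)$ on the support of $\rho_T$. On that support $mr\to\infty$ uniformly, so the asymptotic form of the Bessel function turns (\ref{KL}) into
\be \cZ(r,T)\simeq(2\pi r)^{-k}\int m^ke^{-mr}\,d\rho_T(m). \ee
Now use $\eta(u/s)^{2\kappa}=(s/u)^\kappa\eta(s/u)^{2\kappa}$. It follows that
\be F(s,u)=s^{k-\kappa}\,\eta(u/s)^{2\kappa}\,e^{\sigma rT+\mu T}\,\cZ(r,T) \la{F} \ee
is $\kappa$-admissible, with
\be
\nu_s=s^{k-\kappa}\sum_j\delta_{x_j},\qquad
d\tilde\nu_u=u^{-\kappa}e^{\mu T}\Big(\frac{m}{\pi\xi}\Big)^k d\rho_T(m). \la{meas}
\ee
Since $\gamma_o>-\infty$, the number $x_0$ stays bounded along some sequence $s\to\infty$. Keeping only the ground state, we get along this sequence
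\be F(s,s)\geq C^{-1}s^{k-\kappa}. \la{lower} \ee
Here and below, $C$ denotes positive constants. The bound (\ref{bound}) will follow once we show that an admissible function cannot grow like a power.

\subsection{Limits of rescaled correlators}

\paragraph{Lemma 1.} \emph{Let $F_n$ satisfy (\ref{cross}) up to factors $1+o(1)$, with positive measures $\nu_{n,s},\tilde\nu_{n,u}$ supported in $[-o(1),\infty)$. Let $F_n(s,s)\leq B+o(1)$ for a constant $B$. Here all $o(1)$ refer to $n\to\infty$ and are locally uniform in $s,u$. Then a subsequence converges locally uniformly to some $H\in\cC_\kappa$. Along it, $\nu_{n,s}\to\nu_s$ and $\tilde\nu_{n,u}\to\tilde\nu_u$ for all $s,u$.}

\medskip\noindent\emph{Proof.}
Put $L_{n,s}(t)=\int e^{-2\pi xt}d\nu_{n,s}$. The condition on the supports gives, locally uniformly,
\be L_{n,s}(t')\leq(1+o(1))\,L_{n,s}(t)\qquad(t'\geq t). \la{mono} \ee
Since $\Pi\leq1$ on the positive axis, $F_n(s,u)\leq B/\Pi(1)+o(1)$ for $u\geq s$. The other channel gives the same for $u\leq s$.

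Thus $L_{n,s}(t)$ is locally bounded for large $n$. As $|L_{n,s}(t)|\leq L_{n,s}(\re t)$, Cauchy's estimate bounds its $t$-derivative too. The same is true in the other channel. On a compact rectangle we therefore have
\[ |F_n(s,u)-F_n(s',u')|\leq C\,(|s-s'|+|u-u'|)+o(1). \]
The Arzel\`a--Ascoli argument gives a subsequence with a continuous limit $H\leq B/\Pi(1)$.

Finally, if Laplace transforms of positive measures on $[0,\infty)$ converge for all $t>0$, then the measures converge to a measure having the limit as its transform~\cite{feller}. Applied after a shift of $x$ by $o(1)$, this gives the remaining assertions. \qed

\section{Positivity in both channels\la{sec:pos}}

In this section $H\in\cC_\kappa$. By (\ref{cross}), the functions $H(s,st)$ and $H(st,s)$ extend holomorphically in $t$ to $\re t>0$. We keep the same notation for the extensions. Positivity of the measures gives
\be |H(s,st)|,\ |H(st,s)|\;\leq\;\frac{|\Pi(t)|}{\Pi(\re t)}\,\sup H. \la{cbound} \ee

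The ratio in (\ref{cbound}) is bounded on the region
\[ \cD=\{t:\ \re t>0,\ |\im t|\leq1,\ |\im(1/t)|\leq1\}. \]
To see this, it suffices to examine the four cusps of $\cD$. At $t=\infty$ the ratio tends to 1. Near $t_0\in\{0,\pm i\}$ write $t=t_0+1/(a+ib)$, so that $a\to\infty$ and $|b|\leq1$. By the periodicity of $\Pi$ and the transformation law of $\eta$, the ratio equals
\[ \Big(1+\frac{b^2}{a^2}\Big)^{-\kappa/2}\,\Big|\frac{\eta(a+ib)}{\eta(a+b^2/a)}\Big|^{2\kappa}, \]
which also tends to 1.

\subsection{A sum rule}

Let $t(z)={}_2F_1(\frac12,\frac12;1;1-z)/{}_2F_1(\frac12,\frac12;1;z)$ be the inverse of the modular lambda function. It maps the plane cut along $(-\infty,0]$ and $[1,\infty)$ onto the interior of $\cD$. It decreases from $\infty$ to $0$ on $(0,1)$, and $t(z)\sim\pi^{-1}\log(16/z)$ at $z\to0$. It satisfies
\be t(1-z)=\frac1{t(z)},\qquad t\Big(\frac{w}{w-1}+i0\Big)=t(w)-i\quad(0<w<1). \la{lam} \ee
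The half-line $z=\frac12+iy$, $y>0$, is mapped to the arc $|t|=1$, $\im t<0$.

Let $A(t)$ be holomorphic inside $\cD$, real for $t>0$, and $O(1+|\log t|)$. Define
\be
\omega[A]=\int_{1/2}^1\frac{dz}{z}\,\big[A(t(z))-A(1/t(z))\big]
+\int_0^\infty\frac{dy}{\frac14+y^2}\,\im A\big(t(\tfrac12+iy)\big). \la{omega}
\ee
Both integrals converge absolutely, because $1+|\log t|$ is integrable in each. This justifies the uses of dominated convergence and of Fubini's theorem below. From (\ref{omega}) we read off
\be \omega[A(1/t)]=-\omega[A(t)],\qquad c_0\equiv-\omega[\log t]>0. \la{odd} \ee
The sign of $c_0$ follows because both integrands are negative for $A=\log t$.

\paragraph{Lemma 2.} \emph{Let $A(t)=\Pi(t)\int e^{-2\pi xt}d\nu(x)$ be bounded for $t>0$, with $\nu$ a positive measure on $[0,\infty)$. Then $\omega[A]=\int f\,d\nu$, where $f(0)=0$ and}
\be f(x)=2\sin^2(\pi x)\int_0^1\frac{dw}{w}\,\Pi(t(w))\,e^{-2\pi x\,t(w)}\qquad(x>0). \ee
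\emph{In particular $\omega[A]\geq0$, with equality only if $\nu$ sits on the integers.}

\medskip\noindent\emph{Proof.}
As in (\ref{cbound}), $A$ is bounded on $\cD$. Integrate $A(t(z))\,dz/[z(1-z)]$ around the quadrant $\re z<\frac12$, $\im z>0$, avoiding the origin by a half-circle of radius $\epsilon$. Take the real part.

The arc at infinity does not contribute. The half-circle contributes $o(1)$, because $A(t(z))$ tends to the real number $\nu(\{0\})$ as $z\to0$. On the negative axis substitute $z=w/(w-1)$, for which $dz/[z(1-z)]=dw/w$, and use (\ref{lam}). The endpoint $w=\epsilon/(1+\epsilon)$ can be replaced by $\epsilon$ with an error $o(1)$. Cauchy's theorem becomes
\begin{align*}
o(1)={}&-\int_\epsilon^1\frac{dw}{w}\,\re A(t(w)-i)
+\int_\epsilon^{1/2}\Big(\frac{dz}{z}+\frac{dz}{1-z}\Big)A(t(z))\\
&-\int_0^\infty\frac{dy}{\frac14+y^2}\,\im A\big(t(\tfrac12+iy)\big).
\end{align*}
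Change $z$ into $1-z$ in the term with $dz/(1-z)$ and compare with (\ref{omega}). This gives
\[ \omega[A]=\lim_{\epsilon\to0}\int_\epsilon^1\frac{dw}{w}\,\big[A(t(w))-\re A(t(w)-i)\big]. \]
Since $\Pi(t-i)=\Pi(t)$, the bracket equals $\Pi(t)\int 2\sin^2(\pi x)e^{-2\pi xt}d\nu(x)$ at $t=t(w)$. The integrand is nonnegative, so the two integrations can be exchanged. \qed

\subsection{A decreasing function of the scale}

The two channels hold different lengths fixed, so Lemma 2 does not yet relate $\nu_s$ to $\tilde\nu_u$. We therefore average over the scale with the entire function $g(\ell)=\pi^{-1/2}e^{-\ell^2}$:
\begin{align}
G(\ell,t)&=\int_0^\infty\frac{ds}{s}\,g(\ell-\log s)\,H(s,st),\nonumber\\
\tilde G(\ell,t)&=\int_0^\infty\frac{ds}{s}\,g(\ell-\log s)\,H(st,s).
\end{align}
By (\ref{cbound}) these functions are holomorphic for $\ell\in\mathbb C$ and $\re t>0$, and they obey
\be |G|,\ |\tilde G|\;\leq\;e^{(\im\ell)^2}\,\frac{|\Pi(t)|}{\Pi(\re t)}\,\sup H. \la{Gbound} \ee
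For $t>0$, a change of the variable $s$ gives
\be G(\ell,t)=\tilde G(\ell+\log t,1/t),\qquad\tilde G(\ell,t)=G(\ell+\log t,1/t). \la{GG} \ee
By analytic continuation, (\ref{GG}) holds for all $\re t>0$.

For real $\ell$ we now define
\be
\Phi_\ell(t)=\log t\int_0^1d\theta\;G(\ell-\theta\log t,\,t),\qquad
\cN_H(\ell)=-\frac{\omega[\Phi_\ell]}{c_0}.
\ee
Since $|\im\log t|<\pi/2$, we have $|\Phi_\ell|\leq C|\log t|\sup H$ on $\cD$. Thus $\cN_H$ is well defined and bounded. It equals $N$ when $H$ is the constant $N$, and $\cN_{H^\lambda}(\ell)=\cN_H(\ell+\log\lambda)$.

It is also continuous in $H$. Indeed, let uniformly bounded $H_n\in\cC_\kappa$ converge pointwise to $H\in\cC_\kappa$. By (\ref{cbound}) and Vitali's theorem, $H_n(s,st)\to H(s,st)$ for complex $t$ as well. Dominated convergence then gives $\cN_{H_n}(\ell)\to\cN_H(\ell)$.

The function $\Phi_\ell$ is chosen so that, by (\ref{GG}),
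\[ \partial_\ell\Phi_\ell(t)=G(\ell,t)-G(\ell-\log t,t)=G(\ell,t)-\tilde G(\ell,1/t). \]
Apply $\omega$ to this identity, and use (\ref{odd}) and Lemma 2. The result is the monotonicity formula
\be
\frac{d\cN_H}{d\ell}=-\frac1{c_0}\int_0^\infty\frac{ds}{s}\,g(\ell-\log s)\int f(x)\,\big[d\nu_s(x)+d\tilde\nu_s(x)\big]\;\leq\;0. \la{flow}
\ee

\subsection{Stationary solutions}

\paragraph{Lemma 3.} \emph{If $d\cN_H/d\ell$ vanishes at some $\ell$, then $H$ is constant.}

\medskip\noindent\emph{Proof.}
By (\ref{flow}), $\nu_s$ and $\tilde\nu_s$ sit on the integers for almost every $s$. Hence $G$ and $\tilde G$ are invariant under $t\to t-i$. Together with (\ref{GG}), this gives $G=\tilde G\circ U$ and $\tilde G=G\circ U$, where
\[ U(\ell,t)=\Big(\ell+\log(t-i),\ \frac1{t-i}\Big). \]
Three applications of $U$ bring $t$ back to itself. The three logarithms added to $\ell$ are those of $t-i$, $-it/(t-i)$ and $1/t$. These numbers have positive real parts and product $-i$, so the logarithms add up to $-i\pi/2$. Thus
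\[ U^3(\ell,t)=(\ell-i\pi/2,\,t),\qquad G(\ell-i\pi,t)=G(\ell,t). \]
At fixed $t$, the entire function $G(\cdot,t)$ is therefore periodic, and by (\ref{Gbound}) it is bounded. So it does not depend on $\ell$, and $\tilde G=G\circ U^3=G$.

Now $G(t)=G(1/t)=G(t-i)$. As a function of $it$, $G$ is holomorphic, invariant under the modular group and bounded at the cusp. It is therefore a constant $N$. Convolution with a Gaussian is injective on bounded continuous functions, so $H(s,st)=N$ for all $s,t>0$. \qed

\paragraph{Proposition.} \emph{For every $H\in\cC_\kappa$, the dilations $H^\lambda$ converge locally uniformly to a constant $N_0(H)$ as $\lambda\to0$, and to a constant $N_\infty(H)$ as $\lambda\to\infty$. One has $N_0\geq N_\infty\geq0$, and $N_0=N_\infty$ only if $H$ is constant.}

\medskip\noindent\emph{Proof.}
The function $\cN_H$ is bounded and monotone, so it has limits $N_0\geq N_\infty$ at $\ell=-\infty$ and $\ell=+\infty$. By Lemma 1, every sequence $\lambda_n\to0$ has a subsequence along which $H^{\lambda_n}\to K\in\cC_\kappa$. By continuity, $\cN_K\equiv N_0$. Lemma 3 shows that $K$ is constant, so $K=N_0$. The limit $\lambda\to\infty$ is treated in the same way, and $N_\infty\geq0$ because $H\geq0$. If $N_0=N_\infty$, then $\cN_H$ is constant and Lemma 3 applies to $H$. \qed

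Non-constant solutions do exist. An example is $H=1+e^{-u}$, for which $N_0=2$ and $N_\infty=1$. It describes two copies of the string whose energies differ by a constant. In this respect the Proposition resembles the boundary $g$-theorem~\cite{gthm}, although it uses neither a stress tensor nor local operators.

\section{The long-distance limit}

\subsection{The bound on the L\"uscher coefficients}

\paragraph{Lemma 4.} \emph{Let $F$ be $\kappa$-admissible.}
\begin{itemize}
\item[(i)] \emph{One has $a\equiv\limsup_{s\to\infty}\log F(s,s)/\log s\leq0$.}
\item[(ii)] \emph{If $\nu_s((-\infty,\delta])$ is bounded at large $s$ for some $\delta>0$, then so is $F(s,s)$.}
\end{itemize}

\noindent\emph{Proof.}
Use the analogue of (\ref{mono}) once in each channel. For large $s$ and $1\leq\lambda\leq2$ it gives
\[ F(\lambda s,\lambda s)\leq C\,F(s,\lambda s)\leq C^2F(s,s). \]
Hence $a<\infty$.

Suppose first that (i) fails, so that $a>0$. Multiply $F$ by
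\[ s^{-a}\eta(u/s)^{2a}=u^{-a}\eta(s/u)^{2a}. \]
The new function is $(\kappa+a)$-admissible, and its growth exponent is zero. Its measures are the old ones, multiplied by $s^{-a}$ or $u^{-a}$ and shifted by $+a/12$. We call it $F$ again, and put $\delta=a/24$. Then $\nu_s((-\infty,\delta])=0$ for large $s$. If instead (i) holds and (ii) fails, then $F(s,s)$ is unbounded and its growth exponent is again zero.

We treat both cases together, by selecting P\'olya peaks~\cite{peaks}. Let $p(\ell)=\log F(e^\ell,e^\ell)$, defined on a closed half-line, so that $\limsup p(\ell)/\ell=0$. Choose $b_n\geq n^2$ with $p(b_n)\geq-b_n/2n$. In the second case, require also $p(b_n)\to\infty$. Let $\ell_n$ maximize $p(\ell)-|\ell-b_n|/n$. The maximum exists because this continuous function tends to $-\infty$. By the triangle inequality,
\be p(\ell)\leq p(\ell_n)+|\ell-\ell_n|/n,\qquad p(\ell_n)\geq p(b_n). \la{peak} \ee
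Also $\ell_n\to\infty$. Indeed, the maximum is at least $-b_n/2n$, whereas on a fixed bounded interval the function is at most $C-b_n/n$.

Put $\lambda_n=e^{\ell_n}$. By (\ref{peak}), Lemma 1 applies to $F^{\lambda_n}/F(\lambda_n,\lambda_n)$ with $B=1$. It gives a bounded solution $H$ of (\ref{cross}) with $H(1,1)=1$. The open-channel measures of $H$ vanish on $[0,\delta)$ for every $s$. In the first case this is inherited from $F$. In the second it holds because a bounded mass has been divided by $F(\lambda_n,\lambda_n)\to\infty$.

By Lemma 1, the measures of the limit $N_0(H)$ also vanish on $[0,\delta)$. But they have mass $N_0(H)$ at the origin, so $N_0(H)=0$. The Proposition now gives $H=0$, which contradicts $H(1,1)=1$. \qed

\paragraph{Proof of Theorem 1.}
Apply Lemma 4(i) to the function (\ref{F}). With (\ref{lower}) it gives $\kappa\geq k$. By (\ref{kxi}),
\[ \gamma_o'\gamma_c'=\frac{\pi^2\kappa^2}{36}\geq\frac{\pi^2(d-2)^2}{144} \]
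for all positive $\gamma_o'\geq\gamma_o$ and $\gamma_c'\geq\gamma_c$. If $\gamma_o$ or $\gamma_c$ were not positive, the left side could be made arbitrarily small. So both are positive, and we may take $\gamma_o'=\gamma_o$ and $\gamma_c'=\gamma_c$. \qed

\subsection{The spectrum and the matrix elements}

The errors allowed in (A1)--(A3) may decay arbitrarily slowly, so $F$ could in principle drift between different constants. This is excluded by the integrality of the multiplicities. The argument is of a kind familiar for flows with a Lyapunov function~\cite{conley}.

\paragraph{Lemma 5.} \emph{Let $F$ be $\kappa$-admissible, with $F(s,s)$ bounded. Suppose that every limit of $\nu_s$ along a sequence $s\to\infty$ is integer-valued on bounded sets. Then $F^\lambda$ converges locally uniformly to an integer $N\geq0$ as $\lambda\to\infty$.}

\medskip\noindent\emph{Proof.}
Let $\Omega$ be the set of locally uniform limits of $F^{\lambda_n}$ with $\lambda_n\to\infty$. By Lemma 1 it is a non-empty subset of $\cC_\kappa$. It is invariant under dilations and, by a diagonal argument, closed under locally uniform limits. So it contains $N_0(K)$ and $N_\infty(K)$ whenever it contains $K$. A constant in $\Omega$ equals the mass at $x=0$ of a limit of the $\nu_s$, and is therefore a nonnegative integer. Let $N$ be the smallest constant in $\Omega$.

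Suppose that $F(s,s)$ does not tend to $N$. Then for some $0<\epsilon<\frac12$ we have $|F(s,s)-N|>\epsilon$ at arbitrarily large $s$. Take $\lambda_n\to\infty$ with $F^{\lambda_n}\to N$. Let $\lambda_n'$ be the first $s>\lambda_n$ at which $|F(s,s)-N|=\epsilon$. Locally uniform convergence implies $\lambda_n'/\lambda_n\to\infty$. A limit $K\in\Omega$ of $F^{\lambda_n'}$ therefore satisfies
\[ |K(1,1)-N|=\epsilon,\qquad|K(s,s)-N|\leq\epsilon\quad(s\leq1). \]
The first relation shows that $K$ is not constant, since $K(1,1)$ is not an integer. The second shows that the integer $N_0(K)$ equals $N$. By the Proposition, $N_\infty(K)<N$. This contradicts the choice of $N$.

Hence $F(s,s)\to N$. Every $K\in\Omega$ then has $N_0(K)=N_\infty(K)=N$, so $K=N$ by the Proposition. \qed

\paragraph{Proof of Theorem 2.}
Take $\gamma_o'=\gamma_o$ and $\gamma_c'=\gamma_c$ in section~\ref{sec:scal}. Then $\kappa=k$, the parameter $\xi$ is that of the theorem, and $\nu_s=\sum_j\delta_{x_j}$ is a counting measure. Since $x_0\geq-o(1)$, a level with $x_j\leq\delta/(2\pi\xi)$ satisfies $E_j\leq V+\delta/r$ at large $r$. The number of such levels is bounded, so $F(s,s)$ is bounded by Lemma 4(ii).

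Limits of counting measures are integer-valued. Lemma 5 thus gives $F^\lambda\to N$, and $N\geq1$ by (\ref{lower}). This is (\ref{rigid}).

By Lemma 1, both $\nu_s$ and $\tilde\nu_u$ converge to $N\sum_nw_n\delta_n$. For any non-integer $b$, the number of $x_j\leq b$ is therefore eventually equal to $N\sum_{n\leq b}w_n$. This proves (\ref{openlev}). Finally, $m/T\to\sigma$ uniformly for bounded $x$, so the second formula in (\ref{meas}) gives (\ref{closedlev}). \qed

\section{Other geometries}

\subsection{The closed string on a torus}

The Polyakov loop correlator leaves the velocity $\xi$ free, because nothing exchanges $r$ with $T$. Such a symmetry is available when the flux sheet wraps a rectangular torus with periods $T$ and $T'$. Its partition function per unit transverse volume, $\cZ_e(T,T')$, is given by an electric flux free energy~\cite{thooft} or by an interface free energy~\cite{bcf}.

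We assume that $\cZ_e$ is positive, continuous and symmetric in its arguments, and that it is a sum over relativistic closed strings, as in~\cite{bcf,ak}:
\be
\cZ_e(T,T')\simeq\sum_{j\geq0}\int\frac{d^{d-2}p}{(2\pi)^{d-2}}\;e^{-T'\sqrt{M_j(T)^2+p^2}}. \la{tor}
\ee
Here $M_0\leq M_1\leq\dots$ are the energies of the winding states at zero transverse momentum. States with momentum along the string are included. We also assume that $\hat\gamma_c=\limsup_{T\to\infty}T[\sigma T-M_0(T)]$ is finite for some $\sigma>0$.

\paragraph{Theorem 3.} \emph{Under these assumptions,}
\be \hat\gamma_c\geq\frac{\pi(d-2)}{6}. \la{torbound} \ee
\emph{Suppose that equality holds, and that the number of levels below $M_0+\delta/T$ stays bounded for some $\delta>0$. Then there is an integer $N\geq1$ such that, for each $j$,}
\[ M_j(T)=\sigma T+\frac{2\pi}{T}\Big(n_j-\frac{d-2}{12}\Big)+o(1/T), \]
\emph{where the $n_j$ list each integer $n\geq0$ exactly $N\sum_{l=0}^nw_lw_{n-l}$ times.}

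\medskip\noindent\emph{Proof.}
The integral in (\ref{tor}) equals $2T'(M_j/2\pi T')^{(d-1)/2}K_{(d-1)/2}(M_jT')$. Uniformly in $j$, this is asymptotic to $(M_j/2\pi T')^ke^{-M_jT'}$. Choose $\kappa>0$ with $\pi\kappa/6\geq\hat\gamma_c$, and write $M_j(s)=\sigma s+\frac{2\pi}{s}(x_j-\frac\kappa{12})$. Then $x_j\geq-o(1)$. The function
\[ F(s,u)=\Big(\frac{2\pi su}{\sigma}\Big)^k\,s^{-\kappa}\,\eta(u/s)^{2\kappa}\,e^{\sigma su}\,\cZ_e(s,u) \]
is symmetric in $s$ and $u$. It is therefore $\kappa$-admissible, with
\[ \nu_s=\tilde\nu_s=s^{2k-\kappa}\sum_j\Big(\frac{M_j(s)}{\sigma s}\Big)^k\delta_{x_j}. \]
As in (\ref{lower}), $F(s,s)\geq C^{-1}s^{2k-\kappa}$ along a sequence. Lemma 4(i) gives $\kappa\geq2k$ for every such $\kappa$, which proves (\ref{torbound}).

In the case of equality take $\kappa=2k$. The weights in $\nu_s$ tend to 1 uniformly for bounded $x_j$, so all limits of $\nu_s$ are integer-valued. Lemmas 4(ii), 5 and 1 apply as in the proof of Theorem 2. The multiplicities are $N$ times the coefficients of $1/\Pi=(\sum_nw_nq^n)^2$. \qed

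The bound is attained by the free string, for which
\[ \cZ_e=\Big(\frac{\sigma T}{2\pi T'}\Big)^ke^{-\sigma TT'}\,\eta(T'/T)^{-2(d-2)}. \]
The multiplicities in Theorem 3 are those of left- and right-moving oscillators, although no oscillators were assumed.

\subsection{Finite transverse dimensions}

Suppose that $n\leq d-3$ transverse dimensions are compact, with fixed sizes, and that the two loops are at the same position in these directions. Their discrete momenta can be included in $\rho_T$. Property (A2) is then the K\"all\'en--Lehmann representation with $d-n$ in place of $d$. Whenever (A1) and (A3) hold, Theorems 1 and 2 apply with the same replacement.

For the spatial string of a four-dimensional theory at temperature $1/L$, this gives $\gamma_o\gamma_c\geq\pi^2/144$ at every $L$. It was argued in~\cite{meyer} that $\gamma_o$ drops from $\pi/12$ to $\pi/24$ at small $L$. With the corresponding closed-string coefficient $\pi/6$, that phase would saturate the bound. No further transition could lower the product.

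\section{Conclusion}

We have shown that relativistic closed strings and a positive open-string sum are compatible with linear confinement only if there is a L\"uscher term. The product of its two coefficients is at least that of the bosonic string. If the two coefficients are in the conformal ratio $\gamma_c=4\gamma_o$, this means $\gamma_o\geq\pi(d-2)/24$. When the bound is attained with boundedly many nearly degenerate ground states, the ground-state energies fix all the excited levels and the Polyakov loop matrix elements at leading order.

The spectral representations and linear confinement are assumptions of this work, and we have not derived them from the Yang--Mills path integral. Our results also give no rate of convergence, so they do not replace the effective theory for the corrections of order $1/r^3$ and beyond. They supply its starting point (\ref{Z0}) from properties of the correlator alone.

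\end{document}
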